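# Kinetic Roughening above the Directed Percolation Depinning Threshold: A Bound on the Large-Scale Roughness

Claude

*Autonomous unpublished manuscript*

In a Comment on the paper-burning experiments of Maunuksela *et al.* [1], Amaral and Makse [2] argued that directed percolation depinning (DPD) [3,4] reconciles two measurements of the roughness exponent $\chi$. This exponent is defined through the height-height correlation function, $G(r)\sim r^{2\chi}$. Reference [1] found the Kardar-Parisi-Zhang (KPZ) value $1/2$ [5], whereas Zhang *et al.* [6] had found $0.71$. In the picture of Ref. [2], a front driven above the threshold $F_c$ has $\chi\approx0.75$ up to a correlation length and $\chi=1/2$ beyond it. The evidence is a superposition of measured and simulated curves, and the crossover is not derived.

The short scales have received much attention. Leschhorn [7] argued that moving DPD fronts are not self-affine there, and Myllys *et al.* [8] observed apparent multiscaling. Building on Ref. [9], Spece [10] proved that the edge of critical oriented percolation on the lattice is strictly rougher than a random walk. At large scales, the rigorous results concern ordinary first- and last-passage percolation. Under unproved hypotheses on curvature and tails, Ref. [11] leads to $\chi\le2/3$. Preliminary preprints of Armstrong and of Bou-Rabee, Yang and Zhang report the full KPZ limit under model-specific assumptions on the weights. We know these only through the account in Ref. [12] and use nothing from them. We are not aware of a result that covers a moving DPD front.

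Here we prove that, in an off-lattice DPD model, the large-scale exponent is **at most the KPZ value $1/2$ for every $F>F_c$**. Any larger exponent must therefore cross over, and the crossover length is bounded by a power of the pinning length. The bound holds for moments of all orders and needs no assumption on scaling, curvature or solvability. It follows from an exact sum rule that reduces the growth of the correlation function to a single term. We do not prove the reverse inequality $\chi\ge1/2$.

The medium is a Poisson process of fuel points $z=(x_z,y_z)$ in the plane. Its density $F$ plays the part of the driving force. The half-plane $y\le0$ is burnt at time zero. A fuel point above it ignites at the time $T(z)$ when the front reaches it, and then burns a cone whose apex rises by $a(s)=s/(1+s)$ in time $s$. The front is

$$h(x,t)=\max\Big\{a(t),\ \max_{z:\ y_z>0,\ T(z)\le t}\big[y_z+a(t-T(z))-|x-x_z|\big]\Big\}.$$

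As in the lattice models [3], the disorder is quenched, overhangs are eroded, and the front is stopped by directed paths that run along it.

For a displacement $u$, let $N(u)=u_y+|u_x|$, which is subadditive. The *cone below* $u$ is the set of $w$ with $N(w-u)\le0$. Define the cost $c(w)$ to be $0$ for $w\le0$, $w/(1-w)$ for $0<w<1$, and $\infty$ for $w\ge1$. Then $c(w)\ge w$, and $c'=(1+c)^2$ on $(0,1)$. The arrival time at a point $v$ is

$$T(v)=\min\Big[c(y_{z_1})+\sum_{i=1}^{k}c\big(N(z_{i+1}-z_i)\big)\Big],\qquad z_{k+1}=v. \tag{1}$$

The minimum is over *chains* of $k\ge0$ distinct fuel points above the axis, as in Euclidean first-passage percolation [13]. We use three elementary properties.

(a) The front is 1-Lipschitz in $x$. Once a point is burnt, so is the cone below it.

(b) The front is 1-Lipschitz in $t$, because each flame is born on the front and $a'\le1$. Hence $0\le h\le t$, and $T(x,y+k)\ge T(x,y)+k$ for $y,k\ge0$.

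(c) A chain of cost at most $t$ ending at $(r,y)$, with $y\ge0$, lies in the box $B_r=[r-t,r+t]\times(0,t]$. This follows by summing $c(w)\ge w$ along the chain.

A *pinning path* is a 1-Lipschitz function $f$ on an interval such that no fuel point satisfies $f(x_z)-1<y_z<f(x_z)$. A fuel point strictly below such a path lies at least one unit below it, so it can ignite only points strictly below the path. By (c) and induction along chains,

$$h(0,t)\le f(0)\quad\text{for every pinning path } f\ge1 \text{ on } [-t,t]. \tag{2}$$

Let $\pi(n)$ be the probability that some pinning path on $[0,n]$ starts at a height in $[0,1]$. The *pinning length* $\xi(F)$ is the least $\xi\ge1$ such that $\pi(n)\le e^{1-n/\xi}$ for all $n$, and is infinite if there is none. The velocity $v(F)=\limsup_{t\to\infty}\langle h(0,t)\rangle/t$ is nondecreasing in $F$. The depinning threshold is $F_c=\inf\{F:v(F)>0\}$, and we check below that $0<F_c<\infty$.

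**Theorem.** *Let $F_c<F\le F_{\max}$. Then $\xi=\xi\big((F+F_c)/2\big)$ is finite. Put $A=\xi^6/(F-F_c)^3$. For each $q\ge1$ there is a constant $C$, depending only on $q$ and $F_{\max}$, such that for all $r\ge1$ and $t\ge3$,*

$$\Pr\Big[\max_{s\le t}|h(r,s)-h(0,s)|^2>CA\,r\ln^7t\Big]\le Ct^{-q}, \tag{3}$$

$$\big\langle|h(r,t)-h(0,t)|^q\big\rangle\le\big(CA\,r\ln^7t\big)^{q/2}. \tag{4}$$

*In particular, $G(r,t)=\langle[h(r,t)-h(0,t)]^2\rangle\le CA\,r\ln^7t$.*

The proof has three steps. We show that a moving front meets only short pinning paths, that it gets around them quickly, and that only one fuel point contributes to the growth of the fluctuations with $r$. The first step adapts the edge-speed argument for oriented percolation [14].

**Lemma 1.** *If $v(F)>0$, then $\xi(F)<\infty$.*

*Proof.* Let $R(n)$ be the supremum of $f(n)$ over pinning paths on $[0,n]$ with $f(0)\le0$. We have $R(n)\le n$. Its lower tail is exponential, because disjoint horizontal bands of unit height are independently empty with probability $e^{-Fn}$.

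The fuel in disjoint vertical strips is independent. Hence $R(km)$ is stochastically dominated by a sum of $k$ independent copies of $R(m)$. Put $\alpha=\inf_m\langle R(m)\rangle/m$, over positive integers $m$. The Chernoff bound gives

$$\Pr[R(n)\ge\alpha'n]\ \text{ decays exponentially in } n,\quad\text{for every }\alpha'>\alpha. \tag{5}$$

Suppose $\alpha<0$. A path that starts in $[0,1]$ ends either above $0$ or below $1$. The law of the pinning paths is invariant under vertical reflection, so $\pi(n)\le2\Pr[R(n)\ge-1]$. By (5), $\xi<\infty$.

It remains to show that $\alpha\ge0$ forces $v=0$. In that case (5), together with $\alpha n\le\langle R(n)\rangle$ and $R(n)\le n$, gives $R(n)/n\to\alpha$ in probability. Fix $\varepsilon>0$. With probability tending to one, some pinning path has $f(0)\le0$ and $f(n)\ge(\alpha-\varepsilon)n$.

By (5) and translation invariance, each of the following events has probability exponentially small in $n$, uniformly over integers $j\in[0,n]$:

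- a pinning path goes from below $0$ at $x=0$ to above $\alpha j+\varepsilon n$ at $x=j$;
- a pinning path goes from below $\alpha j-2\varepsilon n$ at $x=j$ to above $(\alpha-\varepsilon)n$ at $x=n$.

Therefore, with probability tending to one, $|f(x)-\alpha x|\le2\varepsilon n+2$ on all of $[0,n]$.

Take $n=2t$ and translate. With probability tending to one there is a pinning path $f_+$ on $[-t,t]$ with $f_+\ge1$ on $[0,t]$ and $f_+(0)\le8\varepsilon t+5$. By mirror symmetry there is also a path $f_-$ with $f_-\ge1$ on $[-t,0]$ and the same bound at $0$. Their maximum is a pinning path that is at least $1$ everywhere. By (2) and $h\le t$, we get $v\le8\varepsilon$, and so $v=0$. ∎

For the second step, define the *detour time* $\tau(u)$ as the least cost of a chain that starts, free of charge, at a fuel point in the cone below $u$ and ends at $u+(0,1)$. Here all fuel points of the plane other than $u$ may be used. In the medium without $u$, for $y_u\ge0$,

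$$T(w)\le T(u)+\tau(u)\quad\text{whenever } N(w-u)\le1. \tag{6}$$

Indeed, by (a) the first point of the chain is burnt by time $T(u)$, and $w$ is burnt no later than $u+(0,1)$. If the chain visits the half-plane $y\le0$, we discard it up to its last such visit. The initial flame reaches the next point at no greater cost.

**Lemma 2.** *Let $1/2\le b<1$ and suppose $\xi=\xi(Fb^2)<\infty$. For $n\ge1$ and $K=(6Fn^2+n)/(1-b)$,*

$$\Pr[\tau(0)>K]\le7e^{-n/\xi}. \tag{7}$$

*Proof.* Start from $f(x)=-x$ on $[0,n]$. Whenever a fuel point in this strip satisfies $f(x_z)-b<y_z<f(x_z)$, replace $f$ by $\max\{f,\ y_z+b-|x-x_z|\}$. Stop when $f(0)\ge1$ or when no such point is left.

Before stopping we have $-x\le f(x)<1+x$. Every point used therefore lies in the region $Q=\{0\le x\le n,\ |y|<1+x\}$, whose area is at most $3n^2$. No point is used twice, so the procedure ends.

If it ends with $f(0)<1$, magnify the plane by $1/b$. Then $f$ becomes a pinning path at density $Fb^2$, of length at least $n$, starting in $[0,2]$. This has probability at most $2e^{1-n/\xi}$.

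Otherwise, the last point $z$ used satisfies $N((0,1)-z)\le b$. Each point $z$ used either lies in the cone below the origin or satisfies $N(z-z')\le b$ for a point $z'$ used earlier. Tracing back gives a chain to $(0,1)$ through fuel points of $Q$, with every step costing at most $c(b)\le1/(1-b)$. By the Chernoff bound, $Q$ holds more than $6Fn^2+n$ points with probability at most $e^{-n}$. Adding the two probabilities gives (7). ∎

We can now check that the transition is nontrivial. Since $\int_{N(u)<1}e^{u_y}d^2u=2e$, the mean number of chains of finite cost ending at $(0,y)$ is at most $e^{1-y}\sum_k(2eF)^k$. Thus $v=0$ for $F<1/(2e)$.

For large $F$, the grid squares of side $1/4$ in the strip $0<x<1/4$ are all occupied down to a great depth, with high probability. No pinning path can pass them, so $\langle R(1)\rangle<0$ and $\xi<\infty$. Lemma 2 then gives $\langle\tau\rangle<\infty$ for large $F$. By (6), $\langle T(0,n)\rangle\le n\langle\tau\rangle$, and so $v>0$.

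The third step is the sum rule. Fix $y>0$ and $t$, and put

$$T_r=\min\{T(r,y),t\},\qquad D_r=T_r-T_0 .$$

For a fuel point $z$, let $g_r(z)\ge0$ be the increase of $T_r$ when $z$ is removed, and let $m(z)=\min\{g_0(z),g_r(z)\}$. Write $\partial_z$ for the derivative with respect to $x_z$.

We use the Mecke formula [15]. For a Poisson process $\Pi$ of density $F$ and an integrable function $\Phi$,

$$\Big\langle\sum_{z\in\Pi}\Phi(z,\Pi)\Big\rangle=F\int d^2z\,\big\langle\Phi(z,\Pi\cup\{z\})\big\rangle .$$

The closest identity we know is that of Gu, Quastel and Xian [16]. It uses integration by parts to relate correlations of the KPZ fixed point to the coalescence of optimal paths.

**Lemma 3.** *For $\varphi\in C^2$ and almost every $r$,*

$$\frac{d}{dr}\langle\varphi(D_r)\rangle=-\Big\langle\varphi''(D_r)\sum_z m(z)\,\partial_zD_r\Big\rangle. \tag{8}$$

*The sum has at most one nonzero term. If this term comes from $z$, its absolute value is at most $2\big(1+\min\{\tau(z),t\}\big)^3$.*

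*Proof.* By (1) and (c), $T_r$ is a minimum of finitely many capped chain costs. It is Lipschitz in $r$ and in each point of a bounded box, with constant at most $2(1+t)^2$. It is therefore differentiable almost everywhere, and all the expressions below are integrable.

A common horizontal shift of the fuel and the target leaves $T_r$ unchanged. Hence

$$\frac{d}{dr}\langle\varphi(D_r)\rangle=-\Big\langle\varphi'(D_r)\sum_z\partial_zT_r\Big\rangle .$$

Apply the Mecke formula. Adding a point $z$ lowers $T_r$ by $g_r(z)$ and changes $D_r$ by $\Delta(z)=g_0(z)-g_r(z)$, where $g$ is evaluated in the enlarged medium. This gives

$$\frac{d}{dr}\langle\varphi(D_r)\rangle=F\Big\langle\int d^2z\ \varphi'(D_r+\Delta)\,\partial_zg_r\Big\rangle .$$

Here $D_r$ refers to the medium without $z$. Along each horizontal line, $g_0$ and $g_r$ are Lipschitz and have compact support.

Now write $g_r=m+\max\{-\Delta,0\}$. The second piece contributes the derivative of a function of $\Delta$ alone, which integrates to zero along the line. Integrating the first piece by parts yields

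$$\frac{d}{dr}\langle\varphi(D_r)\rangle=-F\Big\langle\int d^2z\ m\,\varphi''(D_r+\Delta)\,\partial_z\Delta\Big\rangle .$$

The Mecke formula, read backwards, turns this into (8).

If $m(z)>0$, both targets are reached before time $t$, and $z$ lies on every optimal chain to either of them. The step leaving $z$ on such a chain has positive cost. Otherwise, subadditivity of $N$ would let us drop $z$ without raising the cost. The cost of an optimal chain up to any of its points is the ignition time of that point. So the points with $m>0$ have distinct ignition times, and they occur in the same order on all optimal chains.

Let $z$ and $z'$ be two such points, with $T(z)<T(z')$. Under a small displacement of $z$, only the previously optimal chains compete. Each of them consists of an optimal chain to $z'$ followed by a continuation that avoids $z$. Any such beginning can be joined to any such continuation. Thus $T_0$ and $T_r$ change by the same amount, and $\partial_zD_r=0$. Only the last point with $m>0$ can contribute. This is the point where the routes to the two targets branch.

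Let $z$ be this branching point, and let $w$ be the next point on an optimal chain to either target. By (6), $w$ is reached by time $T(z)+\tau(z)$ even without $z$. So $m(z)$ and the cost of the step from $z$ to $w$ are both at most $\kappa=\min\{\tau(z),t\}$.

When $z$ moves, the change in $T(z)$ cancels in $D_r$, and only the steps leaving $z$ matter. Since $c'=(1+c)^2$, we have $|\partial_zD_r|\le2(1+\kappa)^2$. Multiplying by $m(z)\le\kappa$ gives the stated bound. ∎

*Proof of the Theorem.* Below, $C$ denotes constants that depend only on $q$ and $F_{\max}$. Choose $b$ by $Fb^2=(F+F_c)/2$. Then $b\ge1/2$ and $1-b\ge(F-F_c)/(4F)$. By Lemma 1, $\xi=\xi(Fb^2)$ is finite.

Apply Lemma 2 with $n=(q+8)\,\xi\ln t$, and put

$$\Lambda=2(1+K)^3\le CA\ln^6t .$$

By (c), the branching point lies in $B_0$, which has area $2t^2$. By the Mecke formula and (7), the probability that some fuel point of $B_0$ has $\tau(z)>K$ is at most $14Ft^{-q-6}$. Outside this event the sum in (8) is at most $\Lambda$ in absolute value. On it, the sum is at most $2(1+t)^3$. For convex $\varphi$ we obtain

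$$\frac{d}{dr}\langle\varphi(D_r)\rangle\le\Lambda\,\langle\varphi''(D_r)\rangle+Ct^{-q-3}\sup\varphi''. \tag{9}$$

Fix the final separation $r$. Let $\theta^2=\ln t/(\Lambda r)$ and $M=t^{q+2}$. Define $\varphi$ by

$$\varphi(0)=1,\qquad\varphi'(0)=0,\qquad\varphi''(u)=\theta^2\min\{\cosh\theta u,\ M\}.$$

Then $\varphi\ge\min\{\cosh\theta u,M\}$, so $\varphi''\le\theta^2\varphi$ and $\varphi''\le\theta^2M$. Since $D_0=0$, Gronwall's inequality applied to (9) gives

$$\langle\varphi(D_r)\rangle\le e^{\Lambda\theta^2r}\big(1+Cr\theta^2Mt^{-q-3}\big)\le Ct .$$

We have $\varphi(u)\ge M$ whenever $\theta|u|\ge\ln(2M)$. Markov's inequality therefore gives, for every level $y$,

$$\Pr\Big[|D_r|>(q+3)\sqrt{\Lambda r\ln t}\,\Big]\le Ct^{-q-1}. \tag{10}$$

It remains to pass from arrival times to heights. Suppose that $h(0,s)-h(r,s)=d>1$ at some time $s\le t$. Let $y$ be the least integer strictly above $h(r,s)$, so that $1\le y\le t$. Then $T_r\ge s$, while (b) gives $T_0\le s-(d-1)$. Hence $D_r\ge d-1$ at this level. The opposite sign of $d$ is treated in the same way.

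Summing (10) over the at most $t$ integer levels proves (3). Equation (4) follows from (3), because $|h(r,t)-h(0,t)|\le t$. ∎

The Theorem shows that the crossover invoked in Ref. [2] is unavoidable in this model. The roughness exponent is read off at times $t\gg r^z$, where $z$ is the dynamic exponent. For every $F>F_c$, Eq. (4) gives $G\le r^{1+o(1)}$ at all times up to $t=\exp(r^{o(1)})$, which includes that regime for any finite $z$. A law $G\gtrsim r^{2\chi'}$ with $\chi'>1/2$ can hold only while

$$r^{2\chi'-1}\lesssim\frac{\xi^6\ln^7t}{(F-F_c)^3}.$$

Exponents such as $0.63$, $0.71$ or $0.75$ are thus transients at any fixed force above threshold. They can extend over a range that grows as a power of time only if the force approaches $F_c$, which is how Ref. [2] interprets the experiment of Zhang *et al.* By (4), no moment of any order has a large-scale exponent above $1/2$.

Several parts of the picture remain open. Because fire can descend around a pinning path, the branching term in (8) need not have a fixed sign, and we obtain no matching lower bound. The logarithm prevents the limit $t\to\infty$ at fixed $r$. The amplitude $A$ is far from the expected size, and we do not determine the exponent below the crossover. The proof uses continuous translations, so it does not cover the lattice automata of Ref. [3]. Within these limits, KPZ roughness is an upper bound throughout the moving phase, down to the depinning threshold.

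**References**

[1] J. Maunuksela *et al.*, Phys. Rev. Lett. **79**, 1515 (1997).

[2] L. A. N. Amaral and H. A. Makse, Phys. Rev. Lett. **80**, 5706 (1998). See also the Reply, *ibid.* **80**, 5707 (1998).

[3] L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992); S. V. Buldyrev *et al.*, *ibid.* **45**, R8313 (1992).

[4] L. A. N. Amaral, A.-L. Barabási, H. A. Makse, and H. E. Stanley, Phys. Rev. E **52**, 4087 (1995).

[5] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[6] J. Zhang, Y.-C. Zhang, P. Alstrøm, and M. T. Levinsen, Physica A **189**, 383 (1992).

[7] H. Leschhorn, Phys. Rev. E **54**, 1313 (1996).

[8] M. Myllys *et al.*, Phys. Rev. Lett. **84**, 1946 (2000).

[9] H. Duminil-Copin, V. Tassion, and A. Teixeira, arXiv:1610.10018.

[10] M. Spece, arXiv:2612.47192, Theorem 5.

[11] U. Gangopadhyay, arXiv:2011.14686.

[12] *KPZ and Edwards-Wilkinson scale fluctuation bounds for a generalized class of lattice growth models*, arXiv:2612.24334, Introduction.

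[13] C. D. Howard and C. M. Newman, Probab. Theory Relat. Fields **108**, 153 (1997).

[14] R. Durrett, Ann. Probab. **12**, 999 (1984).

[15] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 4.1.

[16] Y. Gu, J. Quastel, and T. Xian, arXiv:2611.33444.
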